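\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Time inversion and backward uniqueness for the heat equation:
a sharp criterion for cones and expanding domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a plane domain that is stable under all dilations of ratio at
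least one. We prove that it has the backward uniqueness property for
the heat equation if and only if the exit time of Brownian motion has
infinite mean. Applied to the meridian section, this criterion also
decides the question for a class of domains of revolution in $\R^n$.
In particular, a circular cone has the property exactly when its
opening angle is at least $90^\circ$. Gurarii and Matsaev announced
this last statement without proof, and the published proofs need about
$95^\circ$ in the plane and $99^\circ$ in higher dimensions. The
uniqueness theorem extends to rough transversal coefficients and to
domains that contain no right-angled cone.
\end{abstract}

\section{Introduction}
Let $\Omega$ be a domain in $\R^n$, $n\ge2$, and let $T>0$. By a
\emph{null solution} on $\Omega$ we mean a real continuous function
$u$ on $\Omega\times[0,T)$ that solves
\begin{equation}\label{eq:heat}
\partial_tu+\Delta u=0\quad\text{in }\Omega\times(0,T)
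\end{equation}
and satisfies, for some $M>0$,
\begin{equation}\label{eq:null}
u(x,0)=0,\qquad |u(x,t)|\le Me^{M|x|^2}.
\end{equation}
No condition is imposed on $\partial\Omega$.

\begin{definition}
The domain $\Omega$ has the \emph{backward uniqueness property} if,
for every $T>0$, its only null solution is $u=0$.
\end{definition}

With time reversed, the property says that no heating of the boundary
can bring a nonzero temperature exactly to zero. It fails for bounded
domains. For the half-line and the half-space it can be proved by
Fourier and complex analysis (see \cite{MZ} and \cite{DE}).
Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS1} established it for the
half-space with bounded lower order terms, and this is a step in their
regularity theorem for the Navier--Stokes equations \cite{ESS2}.

The basic test case is the circular cone
$$
\mathcal O_\theta=\{x\in\R^n:\ x_1>|x|\cos(\theta/2)\}.
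$$
Escauriaza found a nonzero bounded null solution for each
$\theta<\pi/2$, and Li and \v{S}ver\'ak \cite{LS}, who report his
example, conjectured that $\pi/2$ is the critical angle. They proved
uniqueness for $\theta>2\arccos(1/\sqrt3)\approx109.5^\circ$. Wu and
Wang \cite{WW} lowered the bound to $99^\circ$, and R\"uland \cite{Ru}
to about $95^\circ$ when $n=2$. These works rest on Carleman
inequalities and allow bounded lower order terms. As far as we know,
no better angle has been proved even for (\ref{eq:heat}). Plane sectors
with $\theta>\pi/2$ are treated in \cite{Ru} under the extra assumption
that $u$ also vanishes at the final time.

For equation (\ref{eq:heat}), Gurarii and Matsaev \cite[Theorem 6]{GM}
stated that uniqueness holds if and only if $\theta\ge\pi/2$. They also
claimed that the question reduces to one about harmonic functions. We
know their note through \cite{LS} and \cite{Ru}, both of which point
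out that no proof seems to have appeared. Our purpose is to prove the
statement on cones, including the endpoint, as a case of an exact
criterion for a larger class of domains.

We start from the property studied by Gallardo and Yor \cite{GY} and
characterized by Lawi \cite{La}: a Markov process may remain
homogeneous after time inversion. Translations of the inverted time are
then symmetries as well. For Brownian motion they give a null solution
Gaussian decay up to the boundary. The new step is to evaluate the
Laplace transform of that solution along a complex curve on which the
position and the spectral parameter move together.

The criterion is stated in Section \ref{sec:main} and proved in Section
\ref{sec:proof}. Section \ref{sec:appl} carries it to $\R^n$ and to
operators with measurable transversal coefficients. Section
\ref{sec:examples} treats logarithmic perturbations of the right-angled
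cone, convex plane domains and Dunkl processes. The classical results
used in Section \ref{sec:proof} are recalled in the appendix.

\section{Expanding domains with backward uniqueness}\label{sec:main}
A null solution, extended by zero to $t<0$, solves (\ref{eq:heat}) in
the sense of distributions. It is therefore smooth, and real-analytic
in $x$. Consequently, the backward uniqueness property passes from a
domain to every larger domain. It is also invariant under
similarities.

The analytic form of the time inversion $X_t\mapsto tX_{1/t}$ of
Brownian motion is the Appell transformation
\begin{equation}\label{eq:appell}
u(x,t)=t^{-n/2}e^{|x|^2/4t}\,v\Big(\frac xt,\frac1t\Big).
\end{equation}
Direct differentiation shows that $u$ solves (\ref{eq:heat}) if and
only if $\partial_sv=\Delta v$. The latter equation is homogeneous in
time, so we may replace $v(y,s)$ by $v(y,s-\kappa)$. This replaces $u$
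by the solution
\begin{equation}\label{eq:uk}
u_\kappa(x,t)=(1-\kappa t)^{-n/2}
\exp\Big\{-\frac{\kappa|x|^2}{4(1-\kappa t)}\Big\}\,
u\Big(\frac{x}{1-\kappa t},\frac{t}{1-\kappa t}\Big).
\end{equation}
Transformations of this kind are also used to adjust Gaussian weights
in \cite{EKPV}. They single out a class of domains.

\begin{definition}
A domain $\Omega$ is \emph{expanding} if $s\Omega\subset\Omega$ for all
$s\ge1$.
\end{definition}

\begin{proposition}\label{prop:gauss}
An expanding domain has the backward uniqueness property as soon as all
its null solutions with $|u(x,t)|\le Ce^{-|x|^2}$ vanish.
\end{proposition}

\begin{proof}
Let $u$ be a null solution and take $\kappa=8M+4$. As long as
$0\le t/(1-\kappa t)<\min(T,1/\kappa)$, we have $\kappa t<1/2$. On this
time interval $u_\kappa$ is a null solution on $\Omega$, and
$|u_\kappa|\le2^{n/2}Me^{-|x|^2}$. Hence $u$ vanishes up to time
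$\min(T,1/\kappa)$. Since $\kappa$ depends only on $M$, finitely many
repetitions give $u=0$.
\end{proof}

Now let $D\subset\R^2=\C$ be expanding and fix
$z_*\in D\setminus\{0\}$. For $r\ge|z_*|$, let $\theta(r)$ be the
angular length of the component of $D\cap\{|z|=r\}$ that contains
$rz_*/|z_*|$. The sets $\{\omega:|\omega|=1,\ r\omega\in D\}$ are open
in the circle and increase to the connected set of directions of $D$.
By compactness, $\theta(r)$ increases to the length $\theta_\infty$ of
that set, and it does not depend on $z_*$ for large $r$. Let $\tau_D$
be the exit time from $D$ of a standard plane Brownian motion
$(X_t,\P_z)$.

\begin{theorem}\label{thm:main}
An expanding plane domain $D$ has the backward uniqueness property if
and only if
\begin{equation}\label{eq:test}
\int_{|z_*|}^\infty r\,
\exp\Big\{-\pi\int_{|z_*|}^r\frac{ds}{s\,\theta(s)}\Big\}\,dr=\infty.
\end{equation}
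Each of the following conditions is also equivalent to (\ref{eq:test}):
\begin{enumerate}
\item every bounded null solution on $D$ vanishes;
\item every harmonic function on $D$ with $|h(z)|\le Ce^{-c|z|^2}$ for
some $C,c>0$ vanishes;
\item $\E_z[\tau_D]=\infty$ for all $z\in D$.
\end{enumerate}
\end{theorem}

For a sector of angle $\theta$, the integrand in (\ref{eq:test}) is a
multiple of $r^{1-\pi/\theta}$. Together with Theorem \ref{thm:rev}
below, this settles the case of circular cones.

\begin{corollary}\label{cor:cone}
In every dimension $n\ge2$, the cone $\mathcal O_\theta$ has the
backward uniqueness property if and only if $\theta\ge\pi/2$.
\end{corollary}

\begin{remark}
The conjecture of \cite{LS} is formulated for arbitrary bounded lower
order coefficients depending on $(x,t)$. We prove it for the heat
equation and for the operators of Section \ref{sec:appl}. We make no
claim about general coefficients.
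\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Sufficiency}
Assume (\ref{eq:test}). This forces $\theta_\infty\ge\pi/2$. If
$\theta_\infty>\pi/2$, then $D$ contains a congruent copy of
$$
Q=\{z\ne0:\ |\arg z|<\pi/4\},
$$
which itself satisfies (\ref{eq:test}). So it is enough to treat
$\theta_\infty=\pi/2$, and after a rotation we have $D\subset Q$. All
arguments, logarithms and powers below are principal.

\subsubsection{The set $G$}
Take $z_*$ on the positive axis and put $\delta=\pi/24$. The arc that
defines $\theta(r)$ has the form
\begin{equation}\label{eq:arc}
-\frac\pi4+\varepsilon_-(r)<\arg z<\frac\pi4-\varepsilon_+(r),
\qquad |z|=r,
\end{equation}
where $\varepsilon_\pm$ are nonincreasing and tend to $0$. After a
dilation, we may assume that they are defined for $r\ge1$ and that
$\varepsilon_+(1)+\varepsilon_-(1)\le\delta/4$. Set
$\varepsilon_\pm(r)=\varepsilon_\pm(1)$ for $0<r<1$. Let $G$ be the
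union of the arcs (\ref{eq:arc}) over all $r>0$, and let
$$
\Gamma=\{0\}\cup\{z\neq0:|\arg z|\le\pi/4-\delta\},\qquad
G_j=\{z:\operatorname{dist}(z,G)<j\}.
$$
If $z\in G$ and $z'\in\Gamma\setminus\{0\}$, then
$|z+z'|\ge\max(|z|,|z'|)$, and $\arg(z+z')$ lies between $\arg z$ and
$\arg z'$. Hence
\begin{equation}\label{eq:cone}
G+\Gamma\subset G,\qquad \overline G+\Gamma\subset\overline G.
\end{equation}
The disc $\{|z-10|<4\}$ lies in $\Gamma$, and
$G\cap\{|z|\ge1\}\subset D$. It follows that
\begin{equation}\label{eq:shift}
z_0+G_3\subset D\qquad\text{whenever }|z_0-10|<1.
\end{equation}

\subsubsection{The map $f(z)$}
Let $\sigma:[1,\infty)\to[1,\infty)$ be the inverse of the function
$$
s\mapsto\exp\Big\{\frac\pi2\int_1^s\frac{ds'}{s'\,\theta(s')}\Big\}.
$$
The derivative of $\log\sigma(r)$ with respect to $\log r$ equals
$\frac2\pi\theta(\sigma(r))$ almost everywhere. This quantity is
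nondecreasing and lies in $[\frac12,1]$. Therefore
$m(y)=\sigma(\sqrt y)^2$, $y\ge1$, is an increasing convex function of
$\log y$, and
\begin{equation}\label{eq:m}
\sqrt y\le m(y)\le y,\qquad \int_1^\infty\frac{m(y)}{y^2}\,dy=\infty.
\end{equation}
The divergence follows from (\ref{eq:test}), because the substitution
$s=\sigma(\sqrt y)$ turns the integral into
$$
\pi\int_1^\infty\frac{s}{\theta(s)}
\exp\Big\{-\pi\int_1^s\frac{ds'}{s'\,\theta(s')}\Big\}ds.
$$

\begin{proposition}\label{prop:f}
There is a continuous map $f:\overline Q\to\overline G$, holomorphic in
$Q$, such that $f'\ne0$ and $|\arg f'|\le\delta$ in $Q$, and
\begin{equation}\label{eq:fsize}
\sigma(|z|)\le|f(z)|\le C\sigma(|z|)\qquad\text{for }|z|\ge1.
\end{equation}
\end{proposition}

\begin{proof}
For $\Re v\ge0$, $v\neq0$, put
$$
\beta(v)=\frac2\pi\Big[\log\Big(1+\frac1v\Big)+\frac2{1+v}\Big].
$$
Since $|1+v|^2\ge1+|v|^2$, we have
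\begin{equation}\label{eq:beta1}
0\le\Re\beta(v)-\frac2\pi\log^+\frac1{|v|}\le2,\qquad
|v\beta'(v)|\le\frac4\pi.
\end{equation}
If $\alpha=\arg v\in[0,\pi/2]$, then
\begin{equation}\label{eq:beta2}
\frac{2\alpha}\pi\,1_{\{|v|\le1\}}\le-\Im\beta(v)\le\frac{4\alpha}\pi.
\end{equation}
To check this, write
$$
-\frac\pi2\Im\beta(v)=\alpha-\arg(1+v)+\frac{2\Im v}{|1+v|^2}.
$$
Both $\arg(1+v)$ and the last fraction lie in $[0,\alpha]$. When
$|v|\le1$, we also have
$\arg(1+v)\le\Im v/(1+\Re v)\le2\Im v/|1+v|^2$.

Let $\mu_\pm$ be the positive measures on $[1,\infty)$, of total mass
$\varepsilon_\pm(1)$, whose tails $e_\pm(r)=\mu_\pm([r,\infty))$ are
the left-continuous versions of $\varepsilon_\pm(\sigma(r))$. Thus
$e_\pm(r)\ge\varepsilon_\pm(\sigma(r))$ for $r\ge1$, with equality
almost everywhere. Define
$$
f(z)=z\exp\bigg\{\sum_\pm\int\Big[\beta\Big(\frac{e^{\pm i\pi/4}z}{b}\Big)
-\frac2\pi\log b\Big]\mu_\pm(db)\bigg\}.
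$$
Put $r=|z|$. The real part of the bracket exceeds
$-\frac2\pi\log\min(r,b)$ by a number in $[0,2]$, and its imaginary
part has modulus at most $2$. Hence $f$ is holomorphic in $Q$ and
continuous on $\overline Q$, with $f(0)=0$. For $r\ge1$,
$$
\log r-\frac2\pi\sum_\pm\int\log\min(r,b)\,\mu_\pm(db)
=\int_1^r\Big(1-\frac2\pi(e_++e_-)(s)\Big)\frac{ds}s=\log\sigma(r),
$$
which proves (\ref{eq:fsize}). The total mass of $\mu_++\mu_-$ is at
most $\delta/4$. So (\ref{eq:beta1}) and (\ref{eq:beta2}) give
$|\arg(f/z)|\le\delta/2$ and $|zf'/f-1|\le\delta/\pi$, whence the claim
about $f'$.

Finally, write $\arg z=\pi/4-\alpha'$ with $\alpha'\in[0,\pi/2]$. By
(\ref{eq:beta2}) and $\beta(\bar v)=\overline{\beta(v)}$,
$$
\arg f(z)\le\frac\pi4-\alpha'-\Big(1-\frac{2\alpha'}\pi\Big)e_+(r)
+\frac{4\alpha'}\pi\varepsilon_-(1)\le\frac\pi4-e_+(r).
$$
In the same way, $\arg f(z)\ge-\pi/4+e_-(r)$. We have
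$e_\pm(r)\ge\varepsilon_\pm(|f(z)|)$, by (\ref{eq:fsize}) if $r\ge1$
and because $e_\pm(r)=\varepsilon_\pm(1)$ if $r<1$. Therefore
$f(z)\in\overline G$.
\end{proof}

\subsubsection{The complex distance $d(w,\xi)$}
Let $\Sigma=\{w\ne0:0\le\arg w\le\pi/2\}$ and let
$\xi\notin\overline G$. By (\ref{eq:cone}),
\begin{equation}\label{eq:avoid}
|\arg(P-\xi)|<\frac{3\pi}4+\delta\qquad\text{for all }P\in\overline G.
\end{equation}
Hence
$$
d(w,\xi)=\big(f(\sqrt w)-\xi\big)^{1/2}\
\overline{\big(f(\sqrt{\bar w})-\xi\big)^{1/2}}
$$
is continuous in $w\in\Sigma$ and holomorphic in the interior. For
$w>0$ it equals $|f(\sqrt w)-\xi|$. We are continuing the distance with
$z$ and $\bar z$ treated as independent variables, as in Vekua's theory
\cite{Ve}. The next estimate is the geometric core of the proof.

\begin{proposition}\label{prop:d}
For $w\in\Sigma$ and $\xi\notin\overline G$,
$$
-\frac\pi6\le\arg d(w,\xi)\le\frac{13\pi}{24}.
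$$
\end{proposition}

\begin{proof}
Write $\sqrt w=x+iy$. We may assume $0<y\le x$. The curve
$\gamma(s)=f(x+is)$, $|s|\le y$, runs in $\overline G$ from
$B=\gamma(-y)$ to $A=\gamma(y)$. By Proposition \ref{prop:f}, each
chord $\gamma(s_2)-\gamma(s_1)$ with $s_2>s_1$ has its argument in
$[\pi/2-\delta,\pi/2+\delta]$. We must show that
$$
\vartheta=2\arg d=\arg(A-\xi)-\arg(B-\xi)
$$
lies in $[-\pi/4-2\delta,\ \pi+2\delta]$.

Suppose that $\Im B\le\Im\xi\le\Im A$, and let $P$ be the point of
$\gamma$ with $\Im P=\Im\xi$. By (\ref{eq:avoid}), $P-\xi>0$. Thus
$A-\xi=(A-P)+(P-\xi)$ has its argument in $[0,\pi/2+\delta]$. Likewise
$B-\xi$ has its argument in $[-\pi/2-\delta,0]$. So
$0\le\vartheta\le\pi+2\delta$.

Suppose that $\Im\xi<\Im B$. Then $B-\xi$ and $A-B$ lie in the upper
half-plane, and the argument of their sum lies between theirs. So
$\vartheta$ lies between $0$ and $\arg(A-B)-\arg(B-\xi)$. By
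(\ref{eq:avoid}), the last number belongs to
$[-\pi/4-2\delta,\ \pi/2+\delta]$.

If $\Im\xi>\Im A$, the same reasoning in the lower half-plane puts
$\vartheta$ between $0$ and $\arg(A-\xi)-\arg(B-A)$. This number
belongs to the same interval.
\end{proof}

\subsubsection{The functions $g_k(w)$}
By Proposition \ref{prop:gauss}, it suffices to consider a null
solution $u$ on $D$ with $|u|\le Ce^{-|z|^2}$. Fix $z_0$ as in
(\ref{eq:shift}) and a time $S\in(0,T)$. For $\xi\in G_3$, put
$$
U(\xi,\lambda)=\int_0^Se^{-\lambda t}u(z_0+\xi,t)\,dt.
$$
By interior estimates for the heat equation, each space derivative of
$u(z_0+\xi,t)$ is $O(e^{-|\xi|^2/2})$ on $\overline{G_2}\times[0,S]$.
Since $u$ vanishes at $t=0$, integration by parts gives
$(-\Delta-\lambda)U=e^{-\lambda S}u(z_0+\cdot\,,S)$.

Choose a real smooth function $\chi$, with all derivatives bounded,
that equals $1$ on $G_1$ and is supported in $\overline{G_2}$. Then on
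the whole plane
\begin{equation}\label{eq:helm}
(-\Delta-\lambda)(\chi U)=q(\cdot,\lambda)+e^{-\lambda S}p,
\end{equation}
where $q=-2\nabla\chi\cdot\nabla U-U\Delta\chi$ and
$p=\chi\,u(z_0+\cdot\,,S)$. The function $q$ is entire in $\lambda$ and
vanishes for $\xi\in G_1$. Moreover,
\begin{equation}\label{eq:pq}
|p(\xi)|+|q(\xi,\lambda)|\le Ce^{-|\xi|^2/2}\qquad(\Re\lambda\ge0).
\end{equation}

Let $\Psi=\frac i4H_0^{(1)}$, where $H_0^{(1)}$ is the Hankel function
(see (A1) in the appendix). For real $k\ge1$ and $w\in\Sigma$, define
\begin{equation}\label{eq:g}
g_k(w)=(kw)^{1/4}\int_{\C\setminus G_1}
\Psi\big(\sqrt{kw}\,d(w,\xi)\big)\,q(\xi,kw)\,d\xi,
\end{equation}
where $d\xi$ is area measure.

\begin{proposition}\label{prop:g}
The function $g_k$ is continuous on $\Sigma$ and holomorphic in its
interior. There is a constant $C$, independent of $k$, such that:
\begin{enumerate}
\item $|g_k|\le C$ on $\Sigma$, and $|g_k(iy)|\le Ce^{-m(y)/16}$ for
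$y\ge1$;
\item $e^{kSx}\Im g_k(x)$ is bounded by $C$ for $x>0$, and has
Lipschitz constant at most $Ck$ on $[\frac12,\frac32]$;
\item $|k^{1/4}U(f(1),k)-g_k(1)|\le Ce^{-kS}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\zeta=\sqrt{kw}\,d(w,\xi)$. By Proposition \ref{prop:d},
$\arg\zeta\in[-\pi/6,19\pi/24]$. For $\xi\notin G_1$ we have
$1\le|d(w,\xi)|\le C(1+|w|^{1/2})+|\xi|$. Thus (A1) and (\ref{eq:pq})
give
\begin{equation}\label{eq:gbound}
|g_k(w)|\le C\int_{\C\setminus G_1}
\exp\Big\{-\Im\zeta-\frac{|\xi|^2}2\Big\}d\xi.
\end{equation}
The integrand in (\ref{eq:g}) is therefore dominated, locally uniformly
in $w$. This proves continuity and holomorphy, as well as the crude
bound $|g_k(w)|\le C_ke^{C_k|w|}$.

For $w>0$ the number $\zeta$ is real, so $|g_k|\le C$. For $w=iy$ we
have $\arg\zeta\in[\pi/12,19\pi/24]$, and hence
$$
\Im\zeta\ge\tfrac14|\zeta|\ge\tfrac14\sqrt y\,|d(iy,\xi)|.
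$$
So $|g_k|\le C$ on this ray too. The Phragm\'en--Lindel\"of principle
for a quadrant yields $|g_k|\le C$ on $\Sigma$, with $C$ independent of
$k$.

Now let $y\ge1$. By (\ref{eq:fsize}),
$|f(\sqrt{\pm iy})|\ge\sqrt{m(y)}$. If $|\xi|\le\frac12\sqrt{m(y)}$,
then $|d|\ge\frac12\sqrt{m(y)}$, so $\Im\zeta\ge m(y)/8$ by
(\ref{eq:m}). For the remaining $\xi$ we use
$e^{-|\xi|^2/2}\le e^{-m(y)/16}e^{-|\xi|^2/4}$; this is where the decay
gained by time inversion is decisive. Part 1 now follows from
(\ref{eq:gbound}).

Let $x>0$ and $\lambda=kx$. As $\chi U(\cdot,\lambda)$ is a Schwartz
function, it is the convolution of the right side of (\ref{eq:helm})
with the fundamental solution $\Psi(\sqrt\lambda|\cdot|)$. Evaluating
at $f(\sqrt x)\in\overline G$, we get
\begin{equation}\label{eq:real}
\lambda^{1/4}U(f(\sqrt x),\lambda)=g_k(x)+e^{-\lambda S}\lambda^{1/4}
\int\Psi\big(\sqrt\lambda\,|f(\sqrt x)-\xi|\big)p(\xi)\,d\xi.
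\end{equation}
The modulus of the last term is at most
$$
Ce^{-\lambda S}\int|f(\sqrt x)-\xi|^{-1/2}e^{-|\xi|^2/2}d\xi
\le Ce^{-\lambda S}.
$$
This proves part 3. The left side of (\ref{eq:real}) is real, so it
also proves the first bound in part 2. More precisely,
$$
e^{kSx}\Im g_k(x)=-\frac{(kx)^{1/4}}4
\int J_0\big(\sqrt{kx}\,|f(\sqrt x)-\xi|\big)p(\xi)\,d\xi.
$$
The Lipschitz bound follows from $|J_0|\le1$ and $|J_0'|\le1$ on $\R$.
\end{proof}

\subsubsection{The limit $k\to\infty$}
Since the time interval is finite, $\Im g_k$ is small on the real axis
but need not vanish there. So we cannot simply reflect $g_k$ across
that axis. We use instead a quasi-analyticity argument of the kind that
underlies the theorems of Levinson and Beurling (see \cite{Ko}).

\begin{lemma}\label{lem:qa}
Let $a,c,N>0$. Let $g$ be continuous on $\Sigma$ and holomorphic in its
interior, with $|g|\le N$ and $g(iy)=O(e^{-cm(y)})$ as $y\to\infty$.
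Suppose that $\psi(x)=e^{ax}\Im g(x)$ is bounded by $N$ on $(0,\infty)$
and has Lipschitz constant at most $N$ on $[\frac12,\frac32]$. Then
$|g(1)|\le C_0Ne^{-a}$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $\Im w<0\le\Re w$, set $g(w)=\overline{g(\bar w)}$. Fix
$w_0=1+i\eta$ with $0<\eta<1$, and put
$$
K_s(w)=\frac{e^{sw}}{(w-w_0)(1+w)}.
$$
For $s\le0$, apply the residue theorem to $gK_s$ in the first and in
the fourth quadrant, and add the results. This gives
\begin{equation}\label{eq:res}
\int_{\R}g(iy)K_s(iy)\,dy
=2\int_0^\infty K_s(x)\Im g(x)\,dx-\frac{2\pi g(w_0)e^{sw_0}}{1+w_0}.
\end{equation}
We claim that (\ref{eq:res}) persists for all $s\le a$. The right side
is real-analytic for $s<a$ and continuous for $s\le a$. The left side
is smooth on $\R$, and its $j$th derivative is bounded by a fixed
multiple of
$$
M_j=\sup_{y\ge1}y^je^{-cm(y)}.
$$
By (\ref{eq:m}), $M_j$ is finite, and $M_j\ge j^je^{-cj}$ for $j\ge1$.
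So on each compact subinterval of $(-\infty,a)$, both sides of
(\ref{eq:res}) belong to the class $C\{M_j\}$ defined in (A2).

This class is quasi-analytic. Indeed, given $y_0\ge1$, let $\nu\ge0$ be
the right derivative of $cm$ with respect to $\log y$ at $y_0$, and let
$j=\lfloor\nu\rfloor$. By convexity,
$$
M_j\le\sup_{y\ge1}y^\nu e^{-cm(y)}=y_0^\nu e^{-cm(y_0)}
\le y_0^{j+1}e^{-cm(y_0)}.
$$
Hence $\log\sup_j(y^j/M_j)\ge cm(y)-\log y$ for $y\ge1$, and (A2)
applies by (\ref{eq:m}). The claim follows.

Take $s=a$ in (\ref{eq:res}). The left side is $O(N)$, uniformly in
$\eta$. So is
$$
\int_0^\infty\frac{\psi(x)}{1+x}\,\frac{dx}{x-w_0}.
$$
To see this, subtract $\psi(1)/2$ from $\psi(x)/(1+x)$ on
$[\frac12,\frac32]$, and use the Lipschitz bound together with
$|\int_{1/2}^{3/2}(x-w_0)^{-1}dx|\le\pi$. We obtain
$|g(w_0)|\le C_0Ne^{-a}$, and we let $\eta\to0$.
\end{proof}

Apply the lemma to $g_k$, with $a=kS$ and $N=Ck$. By part 3 of
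Proposition \ref{prop:g},
$$
|U(f(1),k)|\le Cke^{-kS}\qquad(k\ge1).
$$
Consider the entire function of exponential type
$$
\lambda\mapsto e^{\lambda S}U(f(1),\lambda)
=\int_0^Se^{\lambda(S-t)}u(z_0+f(1),t)\,dt.
$$
It is bounded for $\Re\lambda\le0$ and is $O(1+\lambda)$ on the
positive axis. By the Phragm\'en--Lindel\"of principle in the first and
fourth quadrants, it is $O(1+|\lambda|)$ everywhere. It is thus a
polynomial, and since it tends to $0$ as $\lambda\to-\infty$, it
vanishes.

Hence $u(z_0+f(1),t)=0$ for $0\le t\le S$. Here $S<T$ is arbitrary and
$z_0$ ranges over an open disc. Analyticity in the space variable gives
$u=0$, so $D$ has the backward uniqueness property.

\subsection{Necessity}
The next construction is Escauriaza's (see \cite{LS}), with his
explicit harmonic function replaced by one built from the exit time.

\begin{proposition}\label{prop:example}
If $\theta_\infty\le\pi/2$ and $\E_z[\tau_D]<\infty$ for some $z\in D$,
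then conditions 1 and 2 of Theorem \ref{thm:main} both fail.
\end{proposition}

\begin{proof}
Any loop in $D$ can be dilated into a truncated sector contained in
$D$, so $D$ is simply connected. By (A3), there is a holomorphic
function $F$ on $D$ with $\Re F(z)\ge|z|^2$. The function $ze^{-F(z)}$
has no zero in $D$ and tends to $0$ at infinity, so it is not constant.
Its real part $h$ is therefore a nonzero harmonic function with
$|h(z)|\le|z|e^{-|z|^2}$. Thus condition 2 fails.

Since $D$ is expanding, (\ref{eq:appell}) with $v=h$ defines a nonzero
solution of (\ref{eq:heat}) on $D\times(0,1)$:
\begin{equation}\label{eq:esc}
u(z,t)=t^{-1}e^{|z|^2/4t}h(z/t).
\end{equation}
It satisfies $|u(z,t)|\le|z|t^{-2}\exp\{-3|z|^2/(4t^2)\}$, so it tends
to $0$ locally uniformly in $D$ as $t\to0$. Hence $\int_0^tu(z,s)\,ds$
is also a nonzero solution that vanishes at $t=0$. It is bounded by
$\int_0^\infty e^{-3r^2/4}dr$, so condition 1 fails.
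\end{proof}

Suppose now that the integral in (\ref{eq:test}) converges. Then
$\theta_\infty\le\pi/2$. The endpoints of the arc defining $\theta(s)$
lie outside $D$, and so do the segments that join them to the origin.
For $s>|z_*|$, this arc therefore separates $z_*$ from $\{|z|>s\}$ in
$D$. By (A4),
$$
\E_{z_*}\Big[\sup_{t<\tau_D}|X_t|^2\Big]<\infty.
$$
Since $|X_t|^2-2t$ is a martingale, $\E_{z_*}[\tau_D]<\infty$. By
Proposition \ref{prop:example}, backward uniqueness and conditions
1--3 all fail.

\subsection{The equivalent conditions}
It remains to deduce conditions 1--3 from (\ref{eq:test}). The first is
contained in backward uniqueness.

Let $h$ be as in condition 2. For $t<\min(1,2c)$, formula
(\ref{eq:esc}) defines a bounded null solution on $D\cap\{|z|>1\}$.
This set is an expanding domain that satisfies (\ref{eq:test}). Hence
$h$ vanishes on an open set, and so on $D$.

If $\theta_\infty=\pi/2$, condition 3 now follows from Proposition
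\ref{prop:example}. This covers $Q$ in particular. If
$\theta_\infty>\pi/2$, then $D$ contains a copy of $Q$. So
$\E_z[\tau_D]$ is infinite for some $z$, and by (A3) for all $z$. The
proof of Theorem \ref{thm:main} is complete.

\section{Application to domains of revolution in $\R^n$}\label{sec:appl}
Write $x=(x_1,x')\in\R\times\R^{n-1}$. Let
$R:(0,\infty)\to[0,\infty)$ be continuous and not identically zero,
with $R(s)/s$ nondecreasing. Consider the domain and its meridian
section
$$
\Omega_R=\{x:\ x_1>0,\ |x'|<R(x_1)\},\qquad
D_R=\{(x_1,r):\ x_1>0,\ |r|<R(x_1)\}.
$$
Both are expanding. In the transversal variables we allow the operator
$$
L=\operatorname{div}_{x'}\big(a(x')\nabla_{x'}\big)
+b(x')\cdot\nabla_{x'}+c(x').
$$
Its coefficients are real, bounded and measurable on $\R^{n-1}$, and
$a$ is symmetric with $a_0I\le a\le I$ for some $a_0>0$.

\begin{theorem}\label{thm:rev}
The domain $\Omega_R$ has the backward uniqueness property if and only
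if $D_R$ satisfies (\ref{eq:test}). If (\ref{eq:test}) fails,
$\Omega_R$ carries a nonzero bounded null solution. If it holds, then
every continuous function $u$ on $\Omega_R\times[0,T)$ with
$\nabla u\in L^2_{\rm loc}$ that satisfies (\ref{eq:null}) and solves
\begin{equation}\label{eq:L}
\partial_tu+\partial_{x_1}^2u+Lu=0
\end{equation}
weakly in $\Omega_R\times(0,T)$ is zero.
\end{theorem}

\begin{proof}
The projection $x\mapsto(x_1,x_2)$ maps $\Omega_R$ onto $D_R$. A
nonzero bounded null solution on $D_R$ therefore gives one on
$\Omega_R$.

Now assume (\ref{eq:test}). We pass to the plane through the wave
equation, a classical device (see \cite{CGT}). The operator $L$ is the
sum of a nonpositive self-adjoint operator with form domain $H^1$ and a
bounded operator from $H^1$ to $L^2$. It thus generates a cosine family
$W(r)$ on $L^2(\R^{n-1})$, with $\|W(r)\|\le Ce^{C|r|}$
\cite[Section 3.14]{ABHN}. Because $a\le I$, the local energy inequality
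shows that $W(r)$ enlarges supports by at most $|r|$. By duality, the
same is true of $W(r)^*$.

Let $\varphi\in L^2(\R^{n-1})$ be real and supported in
$\{|x'|\le\ell\}$. Put $\varphi_r=W(r)^*\varphi$ and
$$
V(x_1,r,t)=\int u(x_1,x',t)\,\varphi_r(x')\,dx'
$$
for $(x_1,r)$ in the connected open set
$D^\ell=\{x_1>0,\ |r|+\ell<R(x_1)\}$. The function $V$ is continuous
and satisfies (\ref{eq:null}) with a larger $M$.

For $\eta\in C_c^\infty(\R)$, the function
$\varphi_\eta=\int\eta(r)\varphi_r\,dr$ lies in the domain of $L^*$,
hence in $H^1$, and $L^*\varphi_\eta=\varphi_{\eta''}$. Let
$\omega(x_1,t)\eta(r)$ be a test function supported in
$D^\ell\times(0,T)$. Testing (\ref{eq:L}) against
$\omega(x_1,t)\varphi_\eta(x')$ gives
$$
\int V\,(-\partial_t+\partial_{x_1}^2+\partial_r^2)(\omega\eta)
\,dx_1\,dr\,dt=0.
$$
Such products span a dense space of test functions, so $V$ is a null
solution on $D^\ell$.

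Since $R(s)/s$ is nondecreasing, $R$ is unbounded and
$R(s+s')\ge R(s)+R(s')$. Hence $D^\ell$ contains the translate
$D_R+(s',0)$ once $R(s')\ge\ell$. Theorem \ref{thm:main} gives $V=0$.
At $r=0$ this says that $u(x_1,\cdot,t)$ is orthogonal to $\varphi$
whenever $\ell<R(x_1)$. As $\ell$ and $\varphi$ are arbitrary, $u=0$.
\end{proof}

The choice $R(s)=s\tan(\theta/2)$ proves Corollary \ref{cor:cone} for
$\theta<\pi$. Larger angles follow by inclusion.

\section{Examples}\label{sec:examples}

\subsection{Logarithmic perturbations of the right-angled cone}
For $\kappa>0$, let
$$
\Omega^{(\kappa)}=\Big\{x\in\R^n:\ x_1>e^\kappa,\
|x'|<x_1-\frac{\kappa x_1}{\log x_1}\Big\}.
$$
This domain lies in $\mathcal O_{\pi/2}$ and contains no congruent copy
of it. It is therefore not covered by the statement on cones.

\begin{proposition}
The domain $\Omega^{(\kappa)}$ has the backward uniqueness property if
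and only if $\kappa\le\pi/4$.
\end{proposition}

\begin{proof}
For the meridian section,
$\theta(r)=\pi/2-\kappa/\log r+O((\log r)^{-2})$. Thus
$$
\frac{\pi}{\theta(r)}=2+\frac{4\kappa}{\pi\log r}+O\big((\log r)^{-2}\big),
$$
and the integrand in (\ref{eq:test}) is comparable to
$r^{-1}(\log r)^{-4\kappa/\pi}$. Apply Theorem \ref{thm:rev}.
\end{proof}

\subsection{Convex plane domains}

\begin{proposition}
A convex plane domain has the backward uniqueness property if and only
if it contains a right-angled sector.
\end{proposition}

\begin{proof}
Sufficiency follows from Corollary \ref{cor:cone}. Suppose that the
domain contains no such sector. Then its recession cone is either a
line or is contained in a sector of angle less than $\pi/2$.

In the second case the domain lies in a translate of a slightly wider
acute sector. A nonzero null solution on that sector stays nonzero on
the domain, by analyticity.

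In the first case the domain is a strip, say $|x_2|<1$. It carries
Tychonoff's solution $\sum_j(-1)^j\psi^{(j)}(t)x_2^{2j}/(2j)!$, where
$\psi(t)=e^{-1/t^2}$.
\end{proof}

\subsection{Dunkl processes}
The transversal motion may have jumps. Let $\Delta_k$ be the Dunkl
Laplacian on $\R^{n-1}$ for a root system with multiplicity $k\ge0$,
and let $\omega_k$ be its weight. The associated process is one of the
main examples of time inversion in \cite{GY} and \cite{La}.

\begin{proposition}
Suppose that $D_R$ satisfies (\ref{eq:test}). Let $u$ be continuous on
$\Omega_R\times[0,T)$ and of class $C^2$ for $t>0$. If $u$ satisfies
(\ref{eq:null}) and $\partial_tu+\partial_{x_1}^2u+\Delta_ku=0$, then
$u=0$.
\end{proposition}

\begin{proof}
Take $\varphi$ real, smooth and supported in $\{|x'|\le\ell\}$, and put
$\varphi_r=\cos(r\sqrt{-\Delta_k})\varphi$. The Dunkl transform maps
the smooth functions supported in a closed centred ball onto the usual
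Paley--Wiener space of that ball \cite{dJ}. Hence $\varphi_r$ is smooth
and supported in $\{|x'|\le\ell+|r|\}$. Its norm in $L^2(\omega_k)$ is
at most that of $\varphi$. Since $\Delta_k$ is symmetric with respect
to $\omega_k$, the function $V=\int u\,\varphi_r\,\omega_k\,dx'$ is a
null solution on $D^\ell$. We conclude as in Theorem \ref{thm:rev}.
\end{proof}

\appendix
\section{Classical results used in the proof}

\noindent\textbf{(A1) The Hankel function} \cite[Chapter 5]{Le}.
The function $\Psi=\frac i4H_0^{(1)}$ is holomorphic for
$|\arg\zeta|<\pi$, and $\Im\Psi=\frac14J_0$ on $(0,\infty)$. For
$\lambda>0$, $\Psi(\sqrt\lambda|\cdot|)$ is a fundamental solution of
$-\Delta-\lambda$ in the plane. The asymptotic expansion at infinity
and the logarithmic behaviour at $0$ give
$$
|\Psi(\zeta)|\le C|\zeta|^{-1/2}e^{-\Im\zeta}
\qquad(\zeta\neq0,\ |\arg\zeta|\le5\pi/6).
$$

\medskip\noindent\textbf{(A2) The Denjoy--Carleman theorem}, in
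Ostrowski's form \cite[Chapter IV]{Ko}. Let $C\{M_j\}$ be the class of
smooth functions $\phi$ on an interval with $|\phi^{(j)}|\le A^{j+1}M_j$
for some $A$ and all $j\ge0$. If
$$
\int_1^\infty\log\Big(\sup_{j\ge0}\frac{y^j}{M_j}\Big)\frac{dy}{y^2}=\infty,
$$
then a function of this class that vanishes to infinite order at one
point is zero.

\medskip\noindent\textbf{(A3) Burkholder's theorem} \cite{Bu}.
For a plane domain $D$, the mean $\E_z[\tau_D]$ is finite either for
all $z\in D$ or for none. It is finite exactly when $|z|^2$ has a
harmonic majorant in $D$.

\medskip\noindent\textbf{(A4) The Ahlfors--Beurling estimate}
\cite[Section IV.6]{GaM}. Let $D$ be simply connected, $z_*\in D$ and
$r>|z_*|$. Suppose that for each $s\in(|z_*|,r)$ an arc of
$D\cap\{|z|=s\}$, of length $s\theta(s)$ with $\theta$ measurable,
separates $z_*$ from $\{|z|\ge r\}$ in $D$. Then, with an absolute
constant $C$,
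$$
\P_{z_*}\Big(\sup_{t<\tau_D}|X_t|>r\Big)
\le C\exp\Big\{-\pi\int_{|z_*|}^r\frac{ds}{s\,\theta(s)}\Big\}.
$$
The usual statement, for Jordan domains, gives this one by exhaustion.

\begin{thebibliography}{99}

\bibitem{ABHN} Arendt, W., Batty, C., Hieber, M. and Neubrander, F.,
\emph{Vector-valued Laplace Transforms and Cauchy Problems},
2nd ed., Birkh\"auser, Basel, 2011

\bibitem{Bu} Burkholder, D.L.,
\emph{Exit times of Brownian motion, harmonic majorization, and Hardy
spaces}, Adv. Math., {\bf 26}, pp. 182--205, 1977

\bibitem{CGT} Cheeger, J., Gromov, M. and Taylor, M.,
\emph{Finite propagation speed, kernel estimates for functions of the
Laplace operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom., {\bf 17}, pp. 15--53, 1982

\bibitem{DE} Dard\'e, J. and Ervedoza, S.,
\emph{Backward uniqueness results for some parabolic equations in an
infinite rod}, Math. Control Relat. Fields, {\bf 9}, 2019

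\bibitem{EKPV} Escauriaza, L., Kenig, C.E., Ponce, G. and Vega, L.,
\emph{Hardy's uncertainty principle, convexity and Schr\"odinger
evolutions}, J. Eur. Math. Soc., {\bf 10}, pp. 883--907, 2008

\bibitem{ESS1} Escauriaza, L., Seregin, G. and \v{S}ver\'ak, V.,
\emph{Backward uniqueness for the heat operator in half-space},
Algebra i Analiz, {\bf 15}, pp. 201--214, 2003

\bibitem{ESS2} Escauriaza, L., Seregin, G. and \v{S}ver\'ak, V.,
\emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and
backward uniqueness}, Russian Math. Surveys, {\bf 58}, pp. 211--250, 2003

\bibitem{GY} Gallardo, L. and Yor, M.,
\emph{Some new examples of Markov processes which enjoy the
time-inversion property}, Probab. Theory Relat. Fields, {\bf 132},
pp. 150--162, 2005

\bibitem{GaM} Garnett, J.B. and Marshall, D.E.,
\emph{Harmonic Measure}, Cambridge University Press, 2005

\bibitem{GM} Gurarii, V.P. and Matsaev, V.I.,
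\emph{Completeness of sequential estimation plans for Wiener processes
with a drift and some uniqueness theorems}, Zap. Nauchn. Sem. LOMI,
1983 (cited after \cite{LS} and \cite{Ru})

\bibitem{dJ} de Jeu, M.,
\emph{Paley--Wiener theorems for the Dunkl transform},
Trans. Amer. Math. Soc., {\bf 358}, pp. 4225--4250, 2006

\bibitem{Ko} Koosis, P.,
\emph{The Logarithmic Integral I}, Cambridge University Press, 1988

\bibitem{La} Lawi, S.,
\emph{Towards a characterization of Markov processes enjoying the
time-inversion property}, arXiv:math/0506013, 2005

\bibitem{Le} Lebedev, N.N.,
\emph{Special Functions and Their Applications}, Dover, New York, 1972

\bibitem{LS} Li, L. and \v{S}ver\'ak, V.,
\emph{Backward uniqueness for the heat equation in cones},
Comm. Partial Differential Equations, {\bf 37}, pp. 1414--1429, 2012

\bibitem{MZ} Micu, S. and Zuazua, E.,
\emph{On the lack of null-controllability of the heat equation on the
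half space}, Port. Math., {\bf 58}, pp. 1--24, 2001

\bibitem{Ru} R\"uland, A.,
\emph{On the backward uniqueness property for the heat equation in
two-dimensional conical domains}, Manuscripta Math., {\bf 147},
pp. 415--436, 2015

\bibitem{Ve} Vekua, I.N.,
\emph{New Methods for Solving Elliptic Equations}, North-Holland,
Amsterdam, 1967

\bibitem{WW} Wu, J. and Wang, W.,
\emph{On backward uniqueness for the heat operator in cones},
J. Differential Equations, {\bf 258}, pp. 224--241, 2015

\end{thebibliography}
\end{document}
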